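\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\Aff}{\mathbb A}
\newcommand{\oQ}{{\overline{\QQ}}}
\newcommand{\G}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\MM}{\mathbf M}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\nor}{\mathrm{nor}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
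\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Weakly non-factor special subvarieties]{On the fields of definition of weakly non-factor special subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\VV$ be a polarized variation of $\ZZ$-Hodge structure on a smooth quasi-projective variety $S$ defined over a number field $L$. Klingler, Otwinowska and Urbanik showed that the weakly non-factor special subvarieties of $S$ are defined over $\oQ$, and that $\Gal(\oQ/L)$ permutes them when $\VV$ too is defined over $L$.

We give a short proof of their theorem. It needs no stratification theory, no \'etale fundamental groups, no period maps and no countability of Hodge loci. Its topological core is the fact that the simple roots of a polynomial move by an isotopy of the plane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hodge loci}

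\subsubsection{The geometric picture}
In a smooth projective family, the Hodge conjecture predicts that a fibre with an extra Hodge class carries an extra algebraic cycle. Cycles move in countably many algebraic families, so these fibres should be parametrized by countably many algebraic subvarieties of the base. Cattani, Deligne and Kaplan \cite{CDK} proved this unconditionally, for every polarized variation of $\ZZ$-Hodge structure ($\ZZ$VHS).

\subsubsection{Special subvarieties}
Throughout, varieties are reduced, irreducible and quasi-projective. They are complex unless another field is named. Local systems and fundamental groups refer to the classical topology, and $\oQ$ is the algebraic closure of $\QQ$ in $\CC$.

Let $\VV$ be a $\ZZ$VHS on a smooth variety $S$. A \emph{Hodge tensor} at $s\in S$ is a rational element of type $(0,0)$ in one of the spaces $\VV_{\QQ,s}^{\otimes a}\otimes(\VV_{\QQ,s}^\vee)^{\otimes b}$. The Mumford--Tate group at $s$ is the subgroup of $\GL(\VV_{\QQ,s})$ fixing these tensors. The \emph{generic Mumford--Tate group} $\G_Y$ of a closed subvariety $Y\subset S$ is the Mumford--Tate group at a very general point of $Y$.

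\begin{defi}[{\cite[Def.~1.2]{KO}}]
A closed subvariety $Y\subset S$ is \emph{special} for $\VV$ if no closed subvariety $Z\supsetneq Y$ of $S$ satisfies $\G_Z=\G_Y$.
\end{defi}

By \cite{CDK}, these are the irreducible components of the loci where given tensors remain Hodge.

\subsection{Fields of definition}

\subsubsection{The expected statement}
Let $(\cV,F^\bullet,\nabla)$ be the filtered algebraic vector bundle with regular integrable connection attached to $\VV$. One says that $\VV$ is \emph{defined over} a number field $L\subset\CC$ if $(S,\cV,F^\bullet,\nabla)$ comes from $L$ by extension of scalars. In that case the special subvarieties are expected to be defined over $\oQ$ and permuted by $\Gal(\oQ/L)$. For the cohomology of a family defined over $L$, this would follow from the Hodge conjecture.

\subsubsection{Earlier work}
Voisin \cite{V07} obtained such a statement in the geometric case, under a hypothesis on the constant part of the variation along the subvariety. Saito and Schnell \cite{SS} proved that, if $S$ is defined over $\oQ$, so is every component of the Hodge locus that contains a $\oQ$-point. Klingler, Otwinowska and Urbanik \cite{KOU} then found a criterion involving only monodromy, which is the subject of this note.

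Kreutz \cite{Kr1,Kr2} related that criterion to absolute Hodge cycles and to $\ell$-adic Galois groups. In \cite[\S1.3]{Kr1} he descends $\VV\otimes\ZZ_\ell$ to $\oQ$ and deduces that $\Aut(\CC/\oQ)$ preserves $\ell$-adic monodromy groups. Together with the countability of the set of special subvarieties, this gives a second route to part (a) of the theorem below. Recent announcements on the general problem are mentioned in \cite[before Problem~27]{Rep}; we have not seen them and do not use them.

\subsection{Main result}

The \emph{algebraic monodromy group} $\HH_Y$ of a closed subvariety $Y\subset S$ is the identity component of the Zariski closure of the monodromy of $\VV_\QQ$ on the normalisation $Y^\nor$.

\begin{defi}[{\cite[Def.~1.10]{KOU}}]
A closed subvariety $Y\subset S$ is \emph{weakly non-factor} if $\HH_Y=\HH_Z$ for every closed subvariety $Z\supset Y$ of $S$ such that $\HH_Y$ is normal in $\HH_Z$.
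\end{defi}

\begin{theor}[{\cite[Theor.~1.12]{KOU}}]\label{main}
Let $\VV$ be a $\ZZ$VHS on a smooth variety $S$, and let $Y\subset S$ be special and weakly non-factor.
\begin{itemize}
\item[(a)] If $S$ is defined over a number field $L$, then $Y$ is defined over a finite extension of $L$.
\item[(b)] If $\VV$ is also defined over $L$, then each of the finitely many $\Gal(\oQ/L)$-conjugates of $Y$ is special and weakly non-factor.
\end{itemize}
\end{theor}

From \cite{KOU} we keep the reduction to local systems, the use of the spread of $Y$ (found already in \cite{SS}) and the use of the algebraic connection. The proof is simpler on three points.

\medskip\noindent
(1) The main one concerns (a). The proof in \cite{KOU} trivialises the spread by means of Whitney stratifications of a morphism and Thom's isotopy theory, and it needs these stratifications to be defined over $\oQ$. The $\ell$-adic route needs instead the invariance of the \'etale fundamental group of an open variety under the extension $\oQ\subset\CC$, and the countability given by \cite{CDK}.

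We use none of this. Monodromy is a birational invariant, so we may delete any $\oQ$-hypersurface from the \emph{total space} of the spread, and not only from its base. After deleting a few discriminants, what is left is a tower of finite coverings and of bundles of punctured lines (Lemma~\ref{fibration}). Nothing remains to be stratified.

\medskip\noindent
(2) For (b), we let a field automorphism act on the general linear groups of the fibres of $\cV$. This transports inclusion, equality and normality of monodromy groups all at once, with no Tannakian categories.

\medskip\noindent
(3) The passage from Hodge theory to monodromy takes a few lines (Lemma~\ref{translation}). It does not use Hodge varieties or the structure theory of their weakly special subvarieties.

\medskip
Beyond textbook material we quote only the theorem of the fixed part, the normality theorem of Deligne and Andr\'e and, for (b), Deligne's Riemann--Hilbert correspondence. The earlier proofs rest on these as well.

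\begin{rem}
The device behind Lemma~\ref{fibration} is classical. Successive projections and discriminants appear in Thomas's simple systems \cite{Th} and in Zariski's equisingularity, which Parusi\'nski and Rond \cite{PR} apply to the coefficients of the equations of a variety. Artin's good neighbourhoods \cite{SGA4} are towers of a similar kind, and the local triviality of a family of punctured planes goes back to Fadell and Neuwirth \cite{FN}. Our contribution is the observation that the crudest, birational form of this device suffices for Theorem~\ref{main}(a).
\end{rem}

\section{Subvarieties versus smooth models, special versus normally maximal}

This section reduces Theorem~\ref{main} to a statement about local systems.

\medskip
Let $\VV$ be a local system of $\QQ$- or $\CC$-vector spaces on $S$, and let $f\colon X\to S$ be a morphism from a normal variety with a base point $x$. Write $\MM_X\subset\GL(\VV_{f(x)})$ for the Zariski closure of the image of $\pi_1(X,x)$, and $\HH_X$ for its identity component. These groups commute with extension of scalars from $\QQ$ to $\CC$. For a $\ZZ$VHS, write $\G_X$ for the group fixing the tensors whose parallel transports along all paths in $X$ are Hodge. It is the Mumford--Tate group at a very general point of $X$, transported to $x$.

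A pointed morphism $X'\to X$ over $S$ gives inclusions $\HH_{X'}\subset\HH_X$ and $\G_{X'}\subset\G_X$. Moreover
\begin{equation}\label{dominant}
\HH_{X'}=\HH_X\quad\text{and}\quad\G_{X'}=\G_X\qquad\text{if $X'\to X$ is dominant.}
\end{equation}
For $\G$, this holds because very general points map to very general points. For $\HH$, a closed point of the generic fibre spreads out to a subvariety of $X'$ that is finite \'etale over a dense open subset $U\subset X$. Since $X$ is normal, $\pi_1(U)\to\pi_1(X)$ is onto. So the image of $\pi_1(X')$ has finite index in $\pi_1(X)$.

Thus $\HH_Y$ and $\G_Y$ can be computed on any smooth variety dominating $Y$. We treat pairs in the same way.

\begin{defi}
Let $Y\subset Z$ be closed subvarieties of $S$. A \emph{model} of $Y\subset Z$ is a morphism $Y'\to Z'$ of smooth pointed varieties over $S$ such that the images of $Y'$ and $Z'$ in $S$ have closures $Y$ and $Z$.
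\end{defi}

By \eqref{dominant}, a model realises inclusions $\HH_Y\subset\HH_Z$ and $\G_Y\subset\G_Z$.

\begin{rem}
These are the usual inclusions. In terms of normalisations, those are given by a \emph{branch} of $Z$ along $Y$, that is, a closed subvariety $\widetilde Y\subset Z^\nor$ mapping onto $Y$. A model determines a branch, because $Z'\to Z$ factors through $Z^\nor$, and both give the same inclusions by \eqref{dominant}. Conversely, every branch has a model. For $Y\neq Z$, take for $Z'$ the smooth locus of the normalised blow-up of $Z^\nor$ along $\widetilde Y$. Normal varieties are smooth in codimension one, so $Z'$ contains a divisor dominating $\widetilde Y$, whose smooth locus serves as $Y'$.

As the groups are connected, the equalities $\HH_Y=\HH_Z$ and $\G_Y=\G_Z$ do not depend on the branch. We take ``$\HH_Y$ is normal in $\HH_Z$'' to mean normal for some branch. All the proofs below remain valid as written if one reads ``every branch'' instead.
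\end{rem}

\begin{defi}
A closed subvariety $Y\subset S$ is \emph{normally maximal} for a local system $\VV$ if there is no closed subvariety $Z\supsetneq Y$ of $S$ such that $\HH_Y$ is normal in $\HH_Z$.
\end{defi}

In the terminology of \cite{KOU}, this means weakly special and weakly non-factor. Hodge theory enters only through the following classical results.

\begin{theor}\label{hodge}
Let $\VV$ be a $\ZZ$VHS on $S$ and $X$ a smooth pointed variety over $S$.
\begin{itemize}
\item[(i)] \textup{(Fixed part, \cite[Cor.~7.23]{Schmid}.)} A Hodge tensor at the base point that is fixed by $\HH_X$ is fixed by $\G_X$.
\item[(ii)] \textup{(Deligne, Andr\'e \cite[Theor.~1]{An}.)} The group $\HH_X$ is a normal subgroup of $\G_X$.
\end{itemize}
\end{theor}

The usual form of (i) says that a global flat section which is Hodge at one point is Hodge everywhere. One applies it on a finite \'etale cover of $X$ on which the tensor becomes invariant.

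The next lemma combines the statement of \cite[Lemma~2.5]{KOU} with its converse. The argument for the converse is that of \cite[\S1.2]{Kr1}.

\begin{lem}\label{translation}
Let $\VV$ be a $\ZZ$VHS on $S$. A closed subvariety $Y\subset S$ is normally maximal if and only if it is special and weakly non-factor.
\end{lem}

\begin{proof}
Suppose that $Y$ is normally maximal. It is then clearly weakly non-factor. If $Z\supset Y$ satisfies $\G_Z=\G_Y$, then in any model $\HH_Y\subset\HH_Z\subset\G_Z=\G_Y$, and $\HH_Y$ is normal in $\G_Y$, by (ii). So $\HH_Y$ is normal in $\HH_Z$, and $Z=Y$. Hence $Y$ is special.

Suppose that $Y$ is special and weakly non-factor, and that $\HH_Y$ is normal in $\HH_Z$ for some $Z\supset Y$. Then $\HH_Y=\HH_Z$. In a model, the tensors defining $\G_Y$ are Hodge at the base point. They are fixed by $\HH_Y=\HH_Z$ by (ii), hence by $\G_Z$ by (i). So $\G_Z=\G_Y$, and $Z=Y$.
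\end{proof}

For $\sigma\in\Aut(\CC)$, a superscript $\sigma$ denotes the conjugate of an algebraic object, obtained by applying $\sigma$ to coordinates and to the coefficients of equations. We shall prove the following form of \cite[Theor.~2.6]{KOU}.

\begin{theor}\label{local}
Let $\VV$ be a complex local system on a smooth variety $S$, and $(\cV,\nabla)$ the associated algebraic vector bundle with regular connection.
\begin{itemize}
\item[(a)] Suppose that $S$ is defined over $\oQ$. Then every closed subvariety $Y\subset S$ lies in a closed subvariety $Z\subset S$ defined over $\oQ$ such that $\HH_Y$ is normal in $\HH_Z$.
\item[(b)] Suppose that $(S,\cV,\nabla)$ is defined over $L$. Let $\sigma\in\Aut(\CC/L)$ and let $Y\subset Z$ be closed subvarieties of $S$. Then $\HH_Y$ is normal in (resp.\ equal to) $\HH_Z$ if and only if $\HH_{Y^\sigma}$ is normal in (resp.\ equal to) $\HH_{Z^\sigma}$.
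\end{itemize}
\end{theor}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{local}(b)}

We use two standard facts.
\begin{itemize}
\item (Chevalley, see \cite[Prop.~3.1]{De82}.) Every algebraic subgroup of $\GL(V)$ is the stabiliser of a line in a finite direct sum of spaces $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$.
\item (Deligne \cite[II.4.6, II.5.9]{De70}.) On smooth varieties, regular connections are stable under pull-back, sums, tensor products and duals, and they form a category equivalent to that of local systems. In particular, a flat holomorphic subbundle of a regular connection is algebraic.
\end{itemize}

Identify $\VV_s$ with the fibre $\cV_s$. As $\cV$ is defined over $L$, the automorphism $\sigma$ induces a $\sigma$-semilinear bijection $\cV_s\to\cV_{s^\sigma}$. This gives an isomorphism of groups of complex points
\begin{equation}\label{iso}
\GL(\cV_s)\longrightarrow\GL(\cV_{s^\sigma}),\qquad g\longmapsto g^\sigma=\sigma g\sigma^{-1}.
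\end{equation}
In suitable bases it applies $\sigma$ to the entries of a matrix, so it is a homeomorphism for the Zariski topologies.

Conjugation takes the models $Y'\to Z'$ of $Y\subset Z$ bijectively to the models of $Y^\sigma\subset Z^\sigma$. By the proposition below, \eqref{iso} takes the pair $\HH_{Y'}\subset\HH_{Z'}$ to the pair $\HH_{Y'^\sigma}\subset\HH_{Z'^\sigma}$. A group isomorphism preserves normality and equality, which proves (b). \qed

\medskip
The proposition is a concrete form of \cite[Prop.~3.1(1)]{KOU}, and in substance Schlesinger's density theorem.

\begin{prop}
In the setting of Theorem~\ref{local}(b), let $f\colon X\to S$ be a morphism from a smooth variety with base point $x$. Then $(\HH_X)^\sigma=\HH_{X^\sigma}$, where $X^\sigma$ maps to $S$ by $f^\sigma$ and has base point $x^\sigma$.
\end{prop}

\begin{proof}
Write $\MM_X$ as the stabiliser of a line $\ell\subset\cT_{f(x)}$, where $\cT$ is a finite sum of bundles $\cV^{\otimes a}\otimes(\cV^\vee)^{\otimes b}$. Being stable under monodromy, $\ell$ extends to a flat line subbundle $\cL\subset f^*\cT$, which is algebraic by Deligne's theorem. Since $\cT$ and its connection are defined over $L$, the conjugate $\cL^\sigma$ is a $\nabla$-stable subbundle of $(f^\sigma)^*\cT$. The monodromy of $X^\sigma$ therefore stabilises $\ell^\sigma$, which means that $\MM_{X^\sigma}\subset(\MM_X)^\sigma$. The same argument for $X^\sigma$ and $\sigma^{-1}$ gives the opposite inclusion. Now take identity components.
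\end{proof}

\subsection{Proof of Theorem~\ref{local}(a)}

Tensor products are taken over $\oQ$. Choose an affine open subset $U=\Spec A$ of the $\oQ$-variety underlying $S$ such that $U_\CC$ meets $Y$. Let $I\subset A\otimes\CC$ be the ideal of $Y\cap U_\CC$. It is generated by elements of $A\otimes R$, for some finitely generated $\oQ$-algebra $R\subset\CC$. Put
\[
T=\Spec R,\qquad X=\Spec\bigl((A\otimes R)/(I\cap(A\otimes R))\bigr)\subset U\times T,
\]
and let $p\colon X\to U$ and $q\colon X\to T$ be the projections. The inclusion $R\subset\CC$ is a point $t\in T(\CC)$, and the fibre of $q$ over $t$ is $Y\cap U_\CC$ by the choice of $R$. By construction
\[
R\subset\cO(X)\subset\cO(Y\cap U_\CC),
\]
the second inclusion being restriction to that fibre. Hence $X$ is a variety over $\oQ$ and $q$ is dominant. Moreover \emph{every non-empty open $\oQ$-subvariety of $X$ meets the fibre over $t$}, since no non-zero element of $\cO(X)$ vanishes identically on it.

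Let $Z\subset S$ be the closure of $p(X_\CC)$. It is a closed subvariety defined over $\oQ$, and it contains $Y$. Apply Lemma~\ref{fibration} below to the restriction of $q$ to the set of smooth points of $X$ that $p$ maps to smooth points of $Z$. We obtain open $\oQ$-subvarieties $X^0$ of this set and $T^0$ of $T$, such that $X^0\to T^0$ is smooth and is a Serre fibration on complex points. As $X^0$ meets the fibre over $t$, the point $t$ lies in $T^0(\CC)$, and the fibre $Y^0$ of $X^0$ over $t$ is a smooth dense open subset of $Y$. So $Y^0\subset X^0_\CC$ is a model of $Y\subset Z$. Note that $Z$ is smooth along $Y^0$, so it has only one branch along $Y$.

The homotopy sequence
\[
\pi_1(Y^0)\longrightarrow\pi_1(X^0(\CC))\longrightarrow\pi_1(T^0(\CC))
\]
is exact, so the image of $\pi_1(Y^0)$ is a normal subgroup of $\pi_1(X^0(\CC))$. Taking Zariski closures of monodromy groups, and then identity components, we find that $\HH_Y=\HH_{Y^0}$ is normal in $\HH_{X^0_\CC}=\HH_Z$. \qed

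\begin{lem}\label{fibration}
Let $q\colon X\to T$ be a dominant morphism of varieties over $\oQ$. There are non-empty open $\oQ$-subvarieties $X^0\subset X$ and $T^0\subset T$ such that $q$ restricts to a smooth morphism $X^0\to T^0$ and $X^0(\CC)\to T^0(\CC)$ is a Serre fibration.
\end{lem}

\begin{proof}
Replacing $X$ by an affine open subset, we may assume that $X$ is locally closed in $T\times\Aff^n$ and that $q$ is the projection. We argue by induction on $n$. If $n=0$, then $X$ is open in $T$ and we take $X^0=T^0=X$.

Let $n\geq1$, and let $W$ be the closure of the projection of $X$ to $T\times\Aff^{n-1}$. The generic fibre of $X\to W$ is a non-empty locally closed subset of the affine line over $\oQ(W)$. It is thus a finite set of closed points or the complement of such a set. In other words it is $\{P=0\}$ or $\{P\neq0\}$, for a monic squarefree polynomial $P\in\oQ(W)[z]$. Over some dense open $\oQ$-subvariety $W'\subset W$, the coefficients of $P$ are regular, its discriminant vanishes nowhere, and $X'=X\cap(W'\times\Aff^1)$ is given by the same condition $P=0$ or $P\neq0$. In both cases $X'\to W'$ is smooth.

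We claim that $X'(\CC)\to W'(\CC)$ is a fibre bundle. Near a point $w_0\in W'(\CC)$, the roots of $P(w,\cdot)$ are given by continuous functions $r_1(w),\dots,r_d(w)$ with distinct values. Choose Lipschitz functions $\varphi_j\colon\CC\to\RR$ with $\varphi_j(r_i(w_0))=\delta_{ij}$, and set
\[
h_w(z)=z+\sum_{j=1}^d\varphi_j(z)\,\bigl(r_j(w)-r_j(w_0)\bigr).
\]
For $w$ close to $w_0$, the map $h_w-\mathrm{id}$ is $\frac12$-Lipschitz. By the contraction principle, $h_w$ is then a homeomorphism of $\CC$ and $h_w^{-1}(z)$ is continuous in $(w,z)$. As $h_w(r_j(w_0))=r_j(w)$, the map $(w,z)\mapsto(w,h_w(z))$ trivialises both $\{P=0\}$ and $\{P\neq0\}$ near $w_0$. This proves the claim.

The induction hypothesis, applied to $W'\subset T\times\Aff^{n-1}$, gives open subvarieties $W^0\subset W'$ and $T^0\subset T$. Let $X^0$ be the preimage of $W^0$ in $X'$. Both $X^0\to W^0$ and $W^0\to T^0$ are smooth and are Serre fibrations on complex points. The same then holds for their composite.
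\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{translation}, $Y$ is normally maximal for $\VV_\QQ$, or equivalently for $\VV_\CC$. The subvariety $Z$ given by Theorem~\ref{local}(a) must therefore equal $Y$. So $Y$ is defined over $\oQ$, hence over a finite extension of $L$. This proves (a), and shows that $Y$ has finitely many $\Gal(\oQ/L)$-conjugates.

Each of these is of the form $Y^\sigma$ with $\sigma\in\Aut(\CC/L)$. If $\VV$ is defined over $L$, then $Y^\sigma$ is normally maximal by Theorem~\ref{local}(b). By Lemma~\ref{translation} it is special and weakly non-factor, which proves (b). \qed

\begin{thebibliography}{KOU23}

\bibitem[An92]{An} Y. Andr\'e, {\it Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. {\bf 82} (1992), 1--24.

\bibitem[Ar73]{SGA4} M. Artin, {\it Comparaison avec la cohomologie classique: cas d'un pr\'esch\'ema lisse}, SGA~4, Expos\'e XI, Lecture Notes in Math. {\bf 305} (1973).

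\bibitem[CDK95]{CDK} E. Cattani, P. Deligne, A. Kaplan, {\it On the locus of Hodge classes}, J. Amer. Math. Soc. {\bf 8} (1995), 483--506.

\bibitem[De70]{De70} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. {\bf 163} (1970).

\bibitem[De82]{De82} P. Deligne, {\it Hodge cycles on abelian varieties}, in Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. {\bf 900} (1982), 9--100.

\bibitem[FN62]{FN} E. Fadell, L. Neuwirth, {\it Configuration spaces}, Math. Scand. {\bf 10} (1962), 111--118.

\bibitem[KO21]{KO} B. Klingler, A. Otwinowska, {\it On the closure of the Hodge locus of positive period dimension}, Invent. Math. {\bf 225} (2021), 857--883.

\bibitem[KOU23]{KOU} B. Klingler, A. Otwinowska, D. Urbanik, {\it On the fields of definition of Hodge loci}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56} (2023). Statements are numbered as in arXiv:2010.03359.

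\bibitem[Kr21a]{Kr1} T. Kreutz, {\it Absolutely special subvarieties and absolute Hodge cycles}, arXiv:2111.00216.

\bibitem[Kr21b]{Kr2} T. Kreutz, {\it $\ell$-Galois special subvarieties and the Mumford--Tate conjecture}, arXiv:2111.01126.

\bibitem[PR20]{PR} A. Parusi\'nski, G. Rond, {\it Algebraic varieties are homeomorphic to varieties defined over number fields}, Comment. Math. Helv. {\bf 95} (2020); arXiv:1810.00808.

\bibitem[Rep26]{Rep} {\it Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem[SaSc16]{SS} M. Saito, C. Schnell, {\it Fields of definition of Hodge loci}, in Recent advances in Hodge theory, London Math. Soc. Lecture Note Ser. {\bf 427} (2016), 275--291.

\bibitem[Sc73]{Schmid} W. Schmid, {\it Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. {\bf 22} (1973), 211--319.

\bibitem[Th37]{Th} J. M. Thomas, {\it Differential systems}, Amer. Math. Soc. Colloq. Publ. {\bf 21} (1937).

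\bibitem[Voi07]{V07} C. Voisin, {\it Hodge loci and absolute Hodge classes}, Compositio Math. {\bf 143} (2007), 945--958.

\end{thebibliography}

\end{document}
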